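\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\st}{\colon\,}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\spdim}{spdim}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
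\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[How far from combinatorial]{How far the resolution of a monomial ideal is from being combinatorial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13F55, 05E45, 13C15, 52A35}
\keywords{Monomial ideal, Betti numbers, characteristic, cellular resolution, Leray number, collapsibility, Stanley depth}

\begin{abstract}
    We construct squarefree monomial ideals in $n$ variables for which the projective dimension, the regularity, and the logarithm
    of the total Betti number are all $O(n^{0.9})$ in characteristic zero and all of order $n$ in characteristic two.  Similar ideals
    exist for every prime.  Hence a resolution that works over all fields may have to be superpolynomially larger, and superlinearly
    longer, than the minimal one.  Conversely, we show that the total Betti numbers of a monomial ideal over any two fields are
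    quasi-polynomially related.

    We then show that a loss remains when every field is taken into account.  No constant multiple of the largest projective dimension
    bounds the Stanley projective dimension, and no constant multiple of the largest Leray number of a simplicial complex bounds its
    collapsibility number.  Both bounds hold with a logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Most of the monomial ideals whose minimal free resolutions are known owe this to a combinatorial structure that does not see the
field.  The structure may be a shelling, as in the work of Eagon and Reiner~\cite{ER}, a labelled cell complex, as in that of Bayer
and Sturmfels~\cite{BS}, or a discrete Morse matching, as in that of Batzies and Welker~\cite{BW}.  The uniform face ideals of
Cook~\cite{Co} are a model case.  For a nested colouring of a simplicial complex, the minimal resolution is supported on a
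collapsible cubical complex, and the Betti numbers are read from the face vector.  It is well known that arbitrary monomial ideals
admit no exact description of this kind.  We ask here whether they admit an approximate one: how much larger, or longer, than the
minimal resolution must a combinatorial substitute be?

The first obstruction is the field.  Reisner~\cite{Re} found that the Betti numbers of the six-vertex projective plane depend on the
characteristic, and this dependence was studied further by Katzman~\cite{Kz} and by Dalili and Kummini~\cite{DK}.  Products of
copies of Reisner's ideal in disjoint variables have projective dimensions in the ratio $3/2$.  We know of no earlier examples with
an unbounded ratio.  We construct squarefree ideals $I_k$ in $6^k$ variables with the following invariants, where $b$ is the total
Betti number (Theorem~\ref{thm:two}).
\[
    \begin{array}{c|ccc}
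        & \pdim I_k & \reg I_k & b(I_k) \\ \hline
        \chr K \neq 2 & (5^k-1)/2 & (5^k+1)/2 & \leq 31^{(5^k-1)/4} \\
        \chr K = 2 & 3(6^k-1)/5 & (3 \cdot 6^k+2)/5 & \geq 2^{(6^k-1)/5}
    \end{array}
\]
A similar separation holds for every prime (Theorem~\ref{thm:prime}).  In the other direction, the total Betti numbers of any
monomial ideal over two fields $K$ and $L$ satisfy $\log_2 b_L \leq (\log_2(b_K+1))^3$ (Corollary~\ref{cor:fields}).  The worst
dependence of the size of the resolution on the field is therefore superpolynomial but quasi-polynomial.  Likewise, the worst ratio
of projective dimensions for ideals with $g$ generators lies between constant multiples of $(\ln g)^{0.16}$ and of $\ln g$.

These ideals have several further uses.  They yield ideals generated in degree $r$ that have a linear resolution in characteristic
zero and regularity at least $r^{1.11}$ in characteristic two (Corollary~\ref{cor:linear}).  They show that cellular resolutions with
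contractible restrictions can be forced to have superpolynomially many more cells than there are Betti numbers
(Corollary~\ref{cor:cellular}).  Yan~\cite{Ya} proved that Reisner's ideal has arithmetical rank four, although its cohomological
dimension in characteristic zero is three.  For $I_k$, the arithmetical rank is superlinear in the cohomological dimension
(Corollary~\ref{cor:ara}).

One might hope that torsion is the only source of such losses.  Two classical notions test this hope.  Wegner~\cite{We} showed that
$d$-collapsible complexes are $d$-Leray.  Matou\v{s}ek and Tancer~\cite{MT} constructed $2d$-Leray complexes that are not
$(3d-1)$-collapsible, and $3/2$ is the largest ratio of which we are aware; see also~\cite{Ta}.  Stanley~\cite{St} conjectured that the
Stanley projective dimension of a multigraded module is at most its projective dimension.  Duval, Goeckner, Klivans, and
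Martin~\cite{DGKM} found a quotient $S/I$ for which it is larger by one; Katth\"an~\cite{Ka} proposed a conjecture under which one is
the largest possible excess.  We show that in both problems the \emph{ratio} is unbounded, even when the homological invariant is
maximised over all fields (Theorem~\ref{thm:stanley}).  A logarithmic factor always suffices (Theorem~\ref{thm:upper}).  We do not
settle whether the combinatorial invariants are bounded by some function of the projective dimension alone.

Our methods borrow from the theory of Boolean functions.  The upper bounds adapt standard decision tree
arguments~\cite{BdW,EH,FK}.  The lower bounds iterate a substitution whose effect on Betti numbers was computed by
Ayzenberg~\cite{Ay}.  Amplifying a gap by iteration is a familiar device in query complexity; indeed, Kushilevitz's function
(see~\cite{NW}) is built from the same ten triples as Reisner's ideal.  The result over all fields starts from a relative complex
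of~\cite{DGKM}.  It uses a linear programme of the type studied by Jain and Klauck~\cite{JK}, for which we prove a composition
theorem; a different composition theorem for such programmes is due to G\"o\"os and Jayram~\cite{GJ}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:trees} contains the upper bounds.  Section~\ref{sec:substitution}
describes the substitution, which Section~\ref{sec:field} applies to the dependence on the field.  Section~\ref{sec:partitions}
treats Stanley depth and collapsibility.

\section{Preliminaries}\label{sec:prelim}

This section collects the invariants to be compared.  Standard facts quoted without reference are in~\cite{HH} or~\cite{MS}.

\subsection{Betti numbers}\label{sub:betti}~

A monomial ideal is given by its generators, so it makes sense over any field.  Ideals are nonzero and proper unless they occur in a
filtration or arise by specialising variables.  We write $S = K[x_1, \ldots, x_n]$ for the ambient ring of the ideal at hand, and
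$x^\sigma = \prod_{i \in \sigma} x_i$ for $\sigma \subset [n]$.

Let $I$ be squarefree, and let $\beta^K_{i,\sigma}(I) = \dim_K \Tor_i(I,K)_\sigma$.  We write $b_K(I)$ for the sum of these numbers,
and $t_K(I)$ for the largest $|\sigma|$ such that some $\beta^K_{i,\sigma}(I)$ is nonzero.  If $I$ is the Stanley-Reisner ideal of
$\Delta$, then Hochster's formula reads
\begin{equation}\label{eq:hochster}
    \beta^K_{i,\sigma}(I) = \dim_K \tilde{H}_{|\sigma|-i-2}(\Delta|_\sigma; K).
\end{equation}
Thus $\beta^K_{i,\sigma}(I) \neq 0$ forces $i < |\sigma|$, and both $\pdim_K S/I$ and $\reg_K I$ are at most $t_K(I)$.  If $I$ has a
minimal prime of height $h$, then localising at that prime gives
\begin{equation}\label{eq:height}
    h \leq \pdim_K S/I \quad \text{and} \quad 2^h \leq b_K(I) + 1.
\end{equation}

\subsection{Intervals \& Stanley depth}\label{sub:intervals}~

Set $U(I) = \{\sigma \subset [n] \st x^\sigma \in I\}$.  A family of the form $\mA = U(I) \setminus U(J)$, with $J \subset I$, is
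\emph{convex}; the module $M(\mA) = I/J$ depends only on $\mA$.  An interval $C = [\sigma, \tau]$ of $2^{[n]}$ has
\[
    \dim C = |\tau| - |\sigma|, \quad \codim C = n - \dim C, \quad \text{and} \quad \hgt C = n - |\tau|.
\]
The module $M(C)$ is resolved by a shifted Koszul complex on the variables outside $\tau$.  This complex has length $\hgt C$ and
$2^{\hgt C}$ basis elements, and their degrees have size at most $\codim C$.

The \emph{Stanley projective dimension} is $\spdim = n - \sdepth$.  By Herzog, Vladoiu, and Zheng~\cite{HVZ}, $\spdim I$ is the least
$\ell$ such that $U(I)$ has a partition into intervals of height at most $\ell$.  The same holds for $\spdim S/I$ and the family
$2^{[n]} \setminus U(I)$.

\subsection{Leray numbers \& collapsibility}\label{sub:leray}~

The \emph{Leray number} $L_K(\Gamma)$ of a simplicial complex $\Gamma$ is the least $d$ such that every induced subcomplex has
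vanishing reduced homology over $K$ in all degrees at least $d$.  An \emph{elementary $d$-collapse} removes all faces containing a
given face that has at most $d$ vertices and lies in only one facet.  The \emph{collapsibility number} $\col \Gamma$ is the least $d$
such that elementary $d$-collapses can remove every face.

Let $\Gamma_I = \{[n] \setminus \sigma \st \sigma \in U(I)\}$ be the Alexander dual complex of $I$; its facets correspond to the
generators of $I$.  The dual form of Hochster's formula and Terai's theorem give
\begin{equation}\label{eq:dual}
    \beta^K_{i,[n]}(I) = \dim_K \tilde{H}_{i-1}(\Gamma_I; K) \quad \text{and} \quad L_K(\Gamma_I) = \pdim_K I.
\end{equation}
Each elementary collapse removes an interval.  Taking complements, we find $\spdim I \leq \col \Gamma_I$.

\section{Decision trees}\label{sec:trees}

Here we give every monomial ideal a field-independent structure that is not too far from minimal.

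\subsection{Resolutions from decision trees}\label{sub:tree-resolution}~

A \emph{decision tree} for a squarefree ideal $I$ determines whether an unknown set lies in $U(I)$.  It asks questions of the form
``is $i$ in the set?'', never repeats a question, and may choose each question according to the earlier answers.  A leaf is
\emph{accepting} if the sets that reach it lie in $U(I)$.

\begin{lemma}\label{lem:tree}
    Suppose $I$ has a decision tree of depth at most $D$ with at most $\ell$ negative answers on each path to an accepting leaf.
    Then $\col \Gamma_I \leq \ell$, and over every field $K$ we have $\pdim_K I \leq \ell$, $t_K(I) \leq D$, and $b_K(I) \leq 3^D$.
\end{lemma}
\begin{proof}
    The sets reaching a leaf form an interval.  Its codimension is the number of answers on the path, and its height is the number
    of negative answers.  List the leaves so that, at every node, the positive branch precedes the negative one.  By induction on the
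    tree, the union of any initial segment of these intervals is closed upwards.  The same is then true for the accepting leaves alone.

    We obtain a filtration of $I$ by squarefree ideals with factors $M(C)$, where $C$ runs over the accepting intervals.  This bounds
    $\pdim_K I$ and $t_K(I)$.  It also gives $b_K(I) \leq \sum_C 2^{\hgt C}$, and the sum is at most $3^D$ by induction on the depth.
    Passing to complements and reading the list backwards gives a sequence of elementary $\ell$-collapses of $\Gamma_I$.
\end{proof}

For uniform face ideals a decision tree can lose nothing.

\begin{example}\label{exa:ufi}
    Let $\Delta$ be a simplicial complex on $[n]$.  Its uniform face ideal for the singleton colouring is generated by the monomials
    $x^{[n] \setminus \sigma} y^\sigma$, where $\sigma \in \Delta$.  Ask about every $x_i$, and let $\sigma$ be the set of negative
    answers.  Accept if $\sigma \in \Delta$ and the answers about the $y_i$ with $i \in \sigma$ are all positive.  There is one
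    accepting leaf for each face $\sigma$, and it has height $|\sigma|$.  The resulting resolution is linear, hence minimal, and its
    $i^{\rm th}$ rank is $\sum_{\sigma \in \Delta} \binom{|\sigma|}{i}$.  This is the formula in~\cite[Section~7]{Co}.
\end{example}

\subsection{Upper bounds}\label{sub:upper}~

Two well-known strategies apply to every ideal.  The first asks about a frequent variable, as in~\cite{EH,FK}.  The second is the
usual bound for decision trees in terms of certificates; see~\cite{BdW}.

\begin{theorem}\label{thm:upper}
    Let $I$ be a squarefree ideal with $g$ generators, all of degree at most $d$, and suppose its minimal primes have height at most
    $h$.  For every field $K$, the following statements hold.
    \begin{enumerate}
        \item Each of $\pdim_K I$, $\col \Gamma_I$, $\spdim I$, and $\spdim S/I - 1$ is at most $h \ln g$.
        \item We have $t_K(I) \leq dh$ and $b_K(I) \leq 3^{dh}$.
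    \end{enumerate}
    By~\eqref{eq:height}, one may take $h = \pdim_L S/I$ for any field $L$.
\end{theorem}
\begin{proof}
    After a positive answer set the variable equal to $1$, and after a negative answer set it equal to $0$.  Neither operation
    increases the number of generators, their degrees, or the largest height of a minimal prime.  We stop when the current ideal is
    the unit ideal or zero.

    (i) Every generator of the current ideal contains one of the at most $h$ variables of a given minimal prime.  So some variable
    divides at least a fraction $1/h$ of the generators, and we ask about it.  A negative answer multiplies the number of generators by at
    most $1 - 1/h$.  If the ideal is still nonzero after $\ell$ negative answers, then $(1-1/h)^\ell g \geq 1$, whence $\ell \leq h \ln g$.
    Lemma~\ref{lem:tree} gives the first three bounds.  The rejecting leaves partition $2^{[n]} \setminus U(I)$, and each is reached by
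    at most one further negative answer.  This gives the fourth.

    (ii) Choose a generator and ask about all its variables.  Each minimal prime contains one of them, so it either becomes the unit
    ideal or loses a variable.  After at most $h$ such rounds we have stopped.  Hence there is a tree of depth at most $dh$.
\end{proof}

It follows that one field controls all the others.

\begin{corollary}\label{cor:fields}
    Let $I$ be any monomial ideal with $g$ generators, all of degree at most $d$, and let $K$ and $L$ be fields.  Then
    \[
        \pdim_L S/I \leq \min\{d, 1 + \ln g\} \cdot \pdim_K S/I \quad \text{and} \quad \log_2 b_L(I) \leq \bigl(\log_2(b_K(I)+1)\bigr)^3.
    \]
    If $I$ is squarefree, then also $t_L(I) \leq t_K(I)^2$.
\end{corollary}
\begin{proof}
    Polarisation preserves $g$, $d$, and the total Betti numbers in each homological degree, so assume $I$ is squarefree.  Let $h$ be the
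    largest height of a minimal prime.  The first and last claims follow from Theorem~\ref{thm:upper} and~\eqref{eq:height}, since
    $d, h \leq t_K(I)$.

    For the second, we may assume $g \geq 2$, so that $\lambda = \log_2(b_K(I)+1) \geq 2$.  We have $h \leq \lambda$ and
    $g \leq 2^\lambda$.  Thus $\ell = \lfloor h \ln g \rfloor$ satisfies $\ell + 1 \leq \lambda^2 \ln 2 + 1 \leq \lambda^2$.  As
    $\pdim_L I \leq \ell$, the Taylor resolution gives
    $b_L(I) \leq \sum_{i=1}^{\ell+1} \binom{g}{i} \leq g^{\ell+1} \leq 2^{\lambda^3}$.
\end{proof}

\begin{remark}\label{rem:integral}
    A single resolution attains this size bound over all fields.  The filtration in Lemma~\ref{lem:tree} is defined over $\ZZ$, so the
    $\ell^{\rm th}$ syzygy module in the Taylor resolution over $\ZZ[x_1, \ldots, x_n]$ is graded and projective, hence free.  Its rank is
    at most $\binom{g}{\ell+1}$, and we may truncate there.
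\end{remark}

\section{Substitution}\label{sec:substitution}

The lower bounds all rest on one operation, which replaces every variable of an ideal by a copy of another ideal.

\begin{definition}\label{def:substitution}
    Let $I$ be a squarefree ideal in $x_1, \ldots, x_m$, and let $J$ be a squarefree ideal in $r$ variables.  Take copies
    $J_1, \ldots, J_m$ of $J$ in disjoint blocks of variables $\mathbf{y}_1, \ldots, \mathbf{y}_m$, and set
    $J_\sigma = \prod_{i \in \sigma} J_i$.  The \emph{substitution of $J$ in $I$} is $I \circ J = \sum_{\sigma \in U(I)} J_\sigma$.

    The \emph{pattern} of $Y = (Y_1, \ldots, Y_m) \in (2^{[r]})^m$ is the set $\{i \st Y_i \in U(J)\}$.  For any family
    $\mA \subset 2^{[m]}$, we write $\mA \circ J$ for the family of all $Y$ whose pattern lies in $\mA$.  Thus $U(I \circ J) = U(I) \circ J$.
\end{definition}

Set $P^K_I(s; x_1, \ldots, x_m) = \sum_{i,\sigma} \beta^K_{i,\sigma}(I) s^i x^\sigma$.  The next formula is due to Ayzenberg~\cite{Ay}, in
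the language of simplicial complexes.  We include a short algebraic proof.

\begin{lemma}\label{lem:substitution}
    Over every field,
    $P^K_{I \circ J}(s; \mathbf{y}_1, \ldots, \mathbf{y}_m) = P^K_I\bigl(s; P^K_J(s; \mathbf{y}_1), \ldots, P^K_J(s; \mathbf{y}_m)\bigr)$.
\end{lemma}
\begin{proof}
    Write the minimal resolution $F$ of $I$ as a complex of direct sums of ideals $(x^\sigma)$.  Its differential consists of scalar
    multiples of inclusions $(x^\sigma) \subset (x^\tau)$ with $\tau \subsetneq \sigma$.  Replace each $(x^\sigma)$ by $J_\sigma$ to get a
    complex $F'$.  In the multidegree of a monomial whose support has pattern $\rho$, the complex $F'$ is the strand of $F$ in degree
    $\rho$.  Hence $F'$ is acyclic and resolves $I \circ J$.

    Filter $F'$ by the size of $\sigma$.  The factors of this filtration have zero differential.  By the K\"unneth formula,
    $\Tor(J_\sigma, K)$ has generating polynomial $\prod_{i \in \sigma} P^K_J(s; \mathbf{y}_i)$.  Since $J$ is proper, each multidegree
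    occurring here involves exactly the blocks in $\sigma$.  So in any given multidegree only one factor of the filtration contributes
    to $\Tor(I \circ J, K)$, and the formula follows.
\end{proof}

All coefficients in the formula are nonnegative, so nothing cancels.  In particular, we get two bounds that involve the outer ideal
only through $t_K$.

\begin{corollary}\label{cor:substitution}
    We have $t_K(I \circ J) \leq t_K(I) \, t_K(J)$ and $\pdim_K S/(I \circ J) \leq t_K(I) \cdot \pdim_K S/J$.
\end{corollary}
\begin{proof}
    The first bound is immediate.  A term $s^i x^\sigma$ of $P^K_I$ contributes homological degrees up to $i + |\sigma| \pdim_K J$.  As
    $i < |\sigma|$, this is less than $|\sigma| \pdim_K S/J$.
\end{proof}

\section{Dependence on the field}\label{sec:field}

We now substitute an ideal into itself repeatedly.  In one characteristic the ideal will have syzygies that involve all its variables,
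and in the others it will not.

\subsection{Iterated substitution}\label{sub:iterate}~

For a squarefree ideal $I$ in $m$ variables, set $I_0 = (x)$ and $I_k = I \circ I_{k-1}$.  Then $I_k$ is an ideal in $m^k$ variables.

\begin{theorem}\label{thm:prime}
    For every prime $p$ there is a squarefree ideal $I$, in $m$ variables say, with the following property.  For $k \geq 1$, each of
    $\pdim_K I_k$, $\reg_K I_k$, and $\log_2 b_K(I_k)$ is
    \begin{enumerate}
        \item at most $2m(m-1)^k$ if $\chr K \neq p$, and
        \item at least $m^{k-1}$ if $\chr K = p$.
    \end{enumerate}
\end{theorem}
\begin{proof}
    Attach a disc to a circle by a map of degree $p$, triangulate the result, and let $I$ be the Stanley-Reisner ideal.

    If $\chr K \neq p$, then the complex is acyclic, so $t_K(I) \leq m-1$ by~\eqref{eq:hochster}.  Thus $t_K(I_k) \leq (m-1)^k$, which
    bounds the projective dimension and the regularity.  Also $b_K(I) \leq 3^m$ by~\eqref{eq:hochster}, so Lemma~\ref{lem:substitution}
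    gives $b_K(I_k) \leq 3^m b_K(I_{k-1})^{m-1}$.  Claim (i) follows by induction.

    If $\chr K = p$, then the complex has homology in degrees $1$ and $2$, so $P^K_I$ contains the terms
    $(s^{m-3} + s^{m-4}) x_1 \cdots x_m$.  Lemma~\ref{lem:substitution} gives
    \begin{align*}
        \pdim_K I_k &\geq m \pdim_K I_{k-1} + m - 3, \\
        \reg_K I_k - 1 &\geq m (\reg_K I_{k-1} - 1) + 3, \\
        \log_2 b_K(I_k) &\geq m \log_2 b_K(I_{k-1}) + 1.
    \end{align*}
    Since $m \geq 4$, claim (ii) follows.
\end{proof}

For $p = 2$ we can be exact.  In the rest of this section, $I$ is the Stanley-Reisner ideal of the six-vertex triangulation of the
real projective plane.

\begin{theorem}\label{thm:two}
    The ideal $I_k$ has $10^{(3^k-1)/2}$ generators, all of degree $3^k$.  If $\chr K \neq 2$, then
    \[
        \pdim_K I_k = \frac{5^k-1}{2}, \quad \reg_K I_k = \frac{5^k+1}{2}, \quad \text{and} \quad b_K(I_k) \leq 31^{(5^k-1)/4}.
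    \]
    If $\chr K = 2$, then
    \[
        \pdim_K I_k = \frac{3(6^k-1)}{5}, \quad \reg_K I_k = \frac{3 \cdot 6^k+2}{5}, \quad \text{and} \quad b_K(I_k) \geq 2^{(6^k-1)/5},
    \]
    and $I_k$ has a last syzygy whose degree involves all the variables.
\end{theorem}
\begin{proof}
    The proper nonempty induced subcomplexes that have reduced homology are the ten empty triangles and all those on four or five
    vertices.  Each has the homology of a circle.  By~\eqref{eq:hochster},
    \[
        P^K_I(s; x, \ldots, x) = 10x^3 + 15sx^4 + 6s^2x^5 +
        \begin{cases}
            0, & \text{if } \chr K \neq 2; \\
            (s^2+s^3)x^6, & \text{if } \chr K = 2.
        \end{cases}
    \]
    Let $a$, $r$, and $b$ be the projective dimension, regularity, and total Betti number of $I_{k-1}$.  By Lemma~\ref{lem:substitution},
    those of $I_k$ are $5a+2$, $5r-2$, and at most $31b^5$ if $\chr K \neq 2$.  They are $6a+3$, $6r-2$, and at least $2b^6$ if
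    $\chr K = 2$.  We start from $(a,r,b) = (0,1,1)$.  The claims about generators and about a last syzygy follow from the terms
    $10x^3$ and $s^3x^6$, respectively.
\end{proof}

\begin{remark}\label{rem:sharp}
    The bounds in Corollary~\ref{cor:fields} thus have the correct form.  Set $\alpha = \log 6/\log 5 = 1.113\ldots$ and
    $\gamma = \log(6/5)/\log 3 = 0.165\ldots$.  For $I_k$, the logarithm of the total Betti number in characteristic two is at least a
    constant times the $\alpha^{\rm th}$ power of its value in characteristic zero.  The ratio of the two projective dimensions of $S/I_k$
    is at least $(6/5)^k = d^\gamma$, which has the order of $(\ln g)^\gamma$.
\end{remark}

\subsection{Linear resolutions}\label{sub:linear}~

The separation survives if we require the best possible behaviour in characteristic zero.

\begin{corollary}\label{cor:linear}
    Set $r = (5^k+1)/2$ and $r' = (3 \cdot 6^k+2)/5$, where $k \geq 1$.
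    \begin{enumerate}
        \item There is a squarefree ideal $J$ of height $r$ such that $S/J$ is Cohen-Macaulay if $\chr K \neq 2$ and has projective
            dimension $r'$ if $\chr K = 2$.
        \item There is a squarefree ideal generated in degree $r$ that has a linear resolution if $\chr K \neq 2$ and has regularity $r'$
            if $\chr K = 2$.
    \end{enumerate}
\end{corollary}
\begin{proof}
    Let $\Delta$ be the Stanley-Reisner complex of $I_k$, and let $n = 6^k$.  The ring $K[\Delta]$ has depth $n-r$ if $\chr K \neq 2$,
    and depth $n-r'$ otherwise.  The skeleton formed by the faces with at most $n-r$ vertices has depth equal to the minimum of $n-r$ and
    the depth of $K[\Delta]$.  Its ideal $J$ proves (i).  The Alexander dual of $J$ proves (ii), by the theorems of Eagon and
    Reiner~\cite{ER} and of Terai.
\end{proof}

\subsection{Cellular resolutions \& arithmetical rank}\label{sub:cellular}~

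The next two statements concern characteristic zero only, although they are proved through characteristic two.

\begin{corollary}\label{cor:cellular}
    Let $X$ be a labelled cell complex supporting a resolution of $I_k$ in characteristic zero.  If every nonempty restriction
    $X_{\leq \mathbf{a}}$ is contractible, then $X$ has dimension at least $3(6^k-1)/5$ and has at least $2^{(6^k-1)/5}$ cells.
\end{corollary}
\begin{proof}
    By the criterion of Bayer and Sturmfels~\cite[Proposition~1.2]{BS}, $X$ also supports a resolution over $\FF_2$.
\end{proof}

The \emph{arithmetical rank} $\ara J$ is the least number of polynomials that generate $J$ up to radical.  It is at least the
cohomological dimension of $J$, which for squarefree $J$ equals $\pdim S/J$ by a theorem of Lyubeznik~\cite{Ly}.  The argument below
is the topological version of the one Yan~\cite{Ya} gave for $k = 1$.

\begin{corollary}\label{cor:ara}
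    Over $\CC$, the ideal $I_k$ has cohomological dimension $(5^k+1)/2$, whereas $\ara I_k \geq (3 \cdot 6^k+2)/5$.
\end{corollary}
\begin{proof}
    Set $n = 6^k$, $a = 3(6^k-1)/5$, and $\Gamma = \Gamma_{I_k}$.  The complement $W$ of the zero set of $I_k$ consists of the points of
    $\CC^n$ whose set of vanishing coordinates is a face of $\Gamma$.  Its cohomology is
    \[
        H^j(W; \FF_2) \cong \bigoplus_{\sigma \subset [n]} \tilde{H}^{j-|\sigma|-1}(\Gamma|_\sigma; \FF_2);
    \]
    see~\cite[Chapter~4]{BP}.  By Theorem~\ref{thm:two} and~\eqref{eq:dual}, we have $\tilde{H}^{a-1}(\Gamma; \FF_2) \neq 0$, so
    $H^{n+a}(W; \FF_2) \neq 0$.  On the other hand, $W$ is a union of $\ara I_k$ principal open sets.  Their intersections are smooth
    affine varieties of dimension $n$, and so have no cohomology above degree $n$.  By Mayer-Vietoris, $W$ has none above degree
    $n + \ara I_k - 1$.  Hence $\ara I_k \geq a+1$.
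\end{proof}

\section{Interval partitions}\label{sec:partitions}

Collapsibility bounds the Leray number over every field~\cite{We}.  So Theorem~\ref{thm:two} already gives complexes with rational
Leray number $(5^k-1)/2$ and collapsibility number at least $3(6^k-1)/5$.  This section produces a gap that no field detects.  For
that purpose we replace homology by a linear programme.

\subsection{Fractional partitions}\label{sub:fractional}~

A \emph{fractional partition} of a family $\mA \subset 2^{[n]}$ assigns a weight $w_C \geq 0$ to each interval $C \subset \mA$, in such a
way that the intervals through any member of $\mA$ have total weight $1$.  Given a probability measure $\pi$ on $\mA$ and a function
$\kappa$ on intervals, the \emph{average of $\kappa$} is $\sum_C w_C \pi(C) \kappa(C)$.

We use linear programming duality in the following form.  Suppose $\pi$ is strictly positive, and allow only the intervals in some
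collection that contains all singletons.  Then the least possible average of $\kappa$ is the largest value of $\EE[\Phi]$, taken over
the functions $\Phi$ on $\mA$ that satisfy $\EE[\Phi \mid C] \leq \kappa(C)$ for every allowed interval $C$.

\begin{definition}\label{def:potential}
    Let $J$ be a squarefree ideal in $r$ variables.  An interval is \emph{mixed} if it meets both $U(J)$ and its complement.  A
    \emph{potential for $J$} consists of a strictly positive probability measure $\pi$ on $2^{[r]}$ and a function $\Phi$ such that
    $\EE[\Phi \mid C] \leq \hgt C$ for every interval $C$ that is not mixed.  Its \emph{value} is $\EE[\Phi]$.
\end{definition}

For example, $J = (x)$ has a potential of value $1/2$: take $\pi$ uniform and $\Phi$ the indicator function of the empty set.

\begin{lemma}\label{lem:potential}
    Suppose that, for some probability measure on $U(J)$, every fractional partition of $U(J)$ has average height at least $c$.  Then for
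    every $0 < \delta < 1$, the ideal $J$ has a potential of value at least $(1-\delta)c$.
\end{lemma}
\begin{proof}
    Let $\pi$ be $1-\delta$ times the given measure plus $\delta$ times the uniform measure on $2^{[r]}$.  Every fractional partition of
    $2^{[r]}$ into intervals that are not mixed has average height at least $(1-\delta)c$.  Now apply duality.
\end{proof}

\subsection{A small gap}\label{sub:seed}~

We first need one example in which the average codimension exceeds $t_K$.  The family $Q$ below is a relabelling of the relative
complex in~\cite[Remark~3.6]{DGKM}.  The idea of gluing many copies along a small subcomplex also comes from that paper, and Doolittle
and Goeckner~\cite{DG} used it to obtain a related complex.

\begin{proposition}\label{pro:seed}
    There are squarefree ideals $H$ and $H'$, each in $n$ variables, with the following properties.
    \begin{enumerate}
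        \item For every field $K$, both $t_K(H)$ and $t_K(H')$ are at most $n-2$.
        \item If $\mA$ is $U(H)$ or $2^{[n]} \setminus U(H')$, then every fractional partition of $\mA$ has average codimension at least
            $n - 1.9$ for the uniform measure on $\mA$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    Consider the smallest class of convex families that contains all intervals of dimension at least two and obeys the following rule.
    If a convex family is split into an upper part and a lower part, and two of these three families belong to the class, then so does
    the third.  Call its members \emph{good}.  The class is preserved when every set is replaced by its complement.  A splitting gives a
    short exact sequence of modules, so for good $\mA \subset 2^{[n]}$ the Betti degrees of $M(\mA)$ have size at most $n-2$ over every field.

    On the vertices $a_1, a_2, a_3, b_1, b_2, b_3$, let $U$ and $V$ be the upward closures of
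    \[
        a_1b_1,\ a_1b_2,\ a_1b_3,\ a_2b_1,\ a_3b_1 \qquad \text{and} \qquad a_1a_2b_2,\ a_2b_1b_2,\ a_3b_1b_2,\ a_1a_2b_3,
    \]
    respectively.  In each list, the sets that contain a given member but no earlier one form an interval.  The dimensions of these
    intervals are $4,3,2,3,2$ for $U$ and $3,2,2,2$ for $V$.  So $U$ and $V$ are good, and so is $Q = U \setminus V$, which has
    $40 - 20 = 20$ members.  The minimal members of $Q$ are the five listed pairs, and its maximal members are
    \[
        a_1b_1b_2b_3, \quad a_1a_3b_2b_3, \quad a_1a_3b_1b_3, \quad a_2a_3b_1b_3, \quad a_1a_2a_3b_1.
    \]
    The intervals in $Q$ therefore have dimension at most two.  By inspection, each of the thirteen intervals of dimension two contains
    one of the four triples
    \begin{equation}\label{eq:triples}
        a_1b_2b_3, \quad a_1b_1b_3, \quad a_1a_3b_1, \quad a_2a_3b_1.
    \end{equation}

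    Let $X$ be the downward closure of $Q$.  For $\omega = (i,j,k) \in [N]^3$, take a copy $X_\omega \supset Q_\omega$ on the vertices
    \[
        a_1^{ij}, \quad a_2^i, \quad a_3^i, \quad b_1^{jk}, \quad b_2^k, \quad b_3^k.
    \]
    Each of the five pairs determines $\omega$, so the $Q_\omega$ are pairwise disjoint.  A face of $X \setminus Q$ contains none of the
    pairs, so it lies in $a_1a_2a_3$, in $b_1b_2b_3$, or in $a_2a_3b_2b_3$.  Its copies thus depend on at most two of the three indices.
    Hence the simplicial complex $\bigcup_\omega (X_\omega \setminus Q_\omega)$ has $O(N^2)$ faces.  Let $\Lambda$ be its join with a new
    edge $z_1z_2$, and let $\Gamma$ be the simplicial complex $\Lambda \cup \bigcup_\omega Q_\omega$.  The complex $\Lambda$ is filtered by
    the intervals $[\sigma, \sigma \cup z_1z_2]$, and each $Q_\omega$ is closed upwards in $\Gamma$.  So $\Gamma$ is good.

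    Take a fractional partition of $\Gamma$.  An interval either lies in one $Q_\omega$ or has its least element in $\Lambda$.  Those of
    the second kind have total weight $O(N^2)$ and bounded dimension.  In each $Q_\omega$, the intervals of dimension two have total
    weight at most $4$ by~\eqref{eq:triples}, so $\sum_{C \subset Q_\omega} w_C |C| \dim C \leq 20 + 16$.  The average dimension is
    therefore at most $(36N^3 + O(N^2))/(20N^3)$, which is less than $1.9$ for large $N$.

    Fix such an $N$, and let $n$ be the number of vertices of $\Gamma$.  Define $H$ by $\Gamma_H = \Gamma$, and let $H'$ be the
    Stanley-Reisner ideal of $\Gamma$.  Both $U(H)$ and $U(H')$ are good, which gives (i).  Complementation preserves the dimensions of
    intervals, which gives (ii).
\end{proof}

\subsection{Amplification}\label{sub:amplify}~

Direct substitution need not multiply the two lower bounds, because an interval can be mixed while almost all its mass lies on one
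side.  We remove this difficulty by inserting a third ideal, chosen at random on one level of a large Boolean lattice.

\begin{proposition}\label{pro:amplify}
    Let $\mA \subset 2^{[n]}$ be a nonempty family whose fractional partitions all have average codimension at least $c > 0$ for the
    uniform measure.  Let $J$ have a potential of value $s > 0$, and let $0 < \delta < 1$.  For all large $m$ there are a squarefree ideal
    $R$ in $m$ variables and a probability measure on $\mA \circ (R \circ J)$ for which every fractional partition of this family has
    average height at least $(1-\delta)^2 cms$.
\end{proposition}
\begin{proof}
    Let $J$ have $r$ variables, and let $(\pi, \Phi)$ be its potential.  All asymptotic notation refers to $m \to \infty$ with everything
    else fixed.  Let $X = (X_1, \ldots, X_m)$ have law $\pi^m$, and let $Z \subset [m]$ be its pattern.  Let $\ell$ be a most likely value of
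    $|Z|$, and let $E$ be the event $|Z| = \ell$.  Then $\PP(E) \geq 1/(m+1)$, and $0 < \ell < m$ for large $m$.

    An interval $B$ of $(2^{[r]})^m$ is a product $B_1 \times \cdots \times B_m$.  Given $X \in B$, the $X_j$ remain independent.  Call $B$
    \begin{itemize}
        \item \emph{thin} if $\PP(E \mid B) < m^{-2}$;
        \item \emph{wide} if it is not thin and at least $\sqrt{m}$ of its factors are mixed;
        \item \emph{cheap} if fewer than $\sqrt{m}$ of its factors are mixed and $\hgt B < (1-\delta)ms$.
    \end{itemize}
    An interval with none of these three properties has height at least $(1-\delta)ms$.

    \emph{Step 1: thin and cheap intervals cover little.}  Let $v_B \geq 0$ be weights whose total at each point is at most $1$.  We claim that,
    uniformly in the weights,
    \begin{equation}\label{eq:little}
        \sum_{B \text{ thin or cheap}} v_B \, \PP(B \mid E) = o(1).
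    \end{equation}
    The thin intervals contribute at most $m^{-2}/\PP(E)$.  If $B$ is cheap, then the definition of a potential gives
    \[
        \EE\Bigl[\sum\nolimits_j \Phi(X_j) \Bigm| B\Bigr] \leq (1-\delta)ms + \sqrt{m} \max|\Phi|.
    \]
    Let $F$ be the event $\sum_j \Phi(X_j) \leq (1-\delta/2)ms$.  Chebyshev's inequality gives $\PP(F \mid B) \geq 1/2$ for large $m$.  So the
    cheap intervals contribute at most $2\PP(F)/\PP(E)$, and $\PP(F)$ is exponentially small by Hoeffding's inequality.  This
    proves~\eqref{eq:little}.

    \emph{Step 2: wide intervals can be balanced.}  Let $\eta > 0$ be the least value of $\pi$, and let $B$ be wide.  Given $B$, each mixed
    factor falls on each side of $U(J)$ with probability at least $\eta$.  So, given $B \cap E$, every value of $Z$ has probability at most
    $\varepsilon = m^2(1-\eta)^{\sqrt{m}}$.  Colour the $\ell$-subsets of $[m]$ by a uniformly random function $\chi$ with values $0$ and $1$.
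    By Hoeffding's inequality, the bound
    \begin{equation}\label{eq:balanced}
        \bigl| \PP(\chi(Z) = 1 \mid B \cap E) - \tfrac12 \bigr| \leq 1/m
    \end{equation}
    fails for at most a fraction $2\exp(-2/(m^2\varepsilon))$ of the colourings.  There are only $3^{rm}$ intervals.  Hence, for large $m$, we
    may fix $\chi$ so that~\eqref{eq:balanced} holds for every wide $B$.  The whole space is one such interval.

    Let $U(R)$ consist of the sets of size greater than $\ell$ and the $\ell$-sets of colour $1$, and set $G = R \circ J$.  For $e = 0, 1$, let
    $\lambda_e$ be the law of $X$ given $E$ and $\chi(Z) = e$.  Then $\lambda_1$ is supported on $U(G)$, and $\lambda_0$ is supported on its
    complement.  By~\eqref{eq:balanced}, we have $\lambda_e \leq 3\PP(\,\cdot \mid E)$.  Moreover, for wide $B$ the numbers $\lambda_0(B)$ and
    $\lambda_1(B)$ are positive and have ratio $1 + O(1/m)$.

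    \emph{Step 3: the measure.}  Choose $\sigma \in \mA$ uniformly, and then choose $Y_1, \ldots, Y_n$ independently, where $Y_i$ has law
    $\lambda_1$ if $i \in \sigma$ and law $\lambda_0$ otherwise.  Then $Y \in \mA \circ G$ has pattern $\sigma$.  Let $\lambda$ be the law of
    $Y$, and let $(w_C)$ be any fractional partition of $\mA \circ G$.  Write $C = C^1 \times \cdots \times C^n$, and let $N(C)$ be the number
    of factors $C^i$ that are not wide.

    By duality, there is a function $\Psi$ on $\mA$ with mean at least $c$ whose mean on any interval $D \subset \mA$ is at most $\codim D$.
    Condition on $Y \in C$ and on the coordinates of $\sigma$ at the factors that are not wide, assuming this event has positive
    probability.  Letting the other coordinates vary gives an interval $D \subset 2^{[n]}$ of codimension $N(C)$.  Each wide factor has positive
    measure under both $\lambda_0$ and $\lambda_1$, so every member of $D$ is the pattern of a point of $C$.  Thus $D \subset \mA$.  By Step~2,
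    the conditional law of $\sigma$ is uniform on $D$ up to factors $1 + O(1/m)$.  Therefore $\EE[\Psi(\sigma) \mid C] \leq N(C) + O(1/m)$, and so
    \begin{equation}\label{eq:outer}
        c \leq \sum_C w_C \lambda(C) \, \EE[\Psi(\sigma) \mid C] \leq \sum_C w_C \lambda(C) N(C) + o(1).
    \end{equation}

    Finally, fix $i$, and condition on $\sigma$ and on all $Y_j$ with $j \neq i$.  The intervals $C$ compatible with these $Y_j$ induce weights
    on their factors $C^i$, with total at most $1$ at each point.  By~\eqref{eq:little} and the bound on $\lambda_e$, the sum of
    $w_C \lambda(C)$ over those $C$ for which $C^i$ is thin or cheap is $o(1)$.  With~\eqref{eq:outer}, this shows that on average at least
    $c - o(1)$ factors are neither wide, thin, nor cheap.  Heights add over factors, so the average height is at least
    $(c - o(1))(1-\delta)ms$.
\end{proof}

\subsection{Stanley depth \& collapsibility}\label{sub:stanley}~

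Iterating the last proposition shows that the factor $\ln g$ in Theorem~\ref{thm:upper} cannot be replaced by a constant for any of the
invariants there, whichever field is used.

\begin{theorem}\label{thm:stanley}
    For every real number $\rho$ there are squarefree monomial ideals $I$ and $I'$ such that, for every field $K$,
    \[
        \spdim I \geq \rho \cdot \pdim_K S/I \quad \text{and} \quad \spdim S/I' \geq \rho \cdot \pdim_K S/I'.
    \]
    In particular, $\col \Gamma_I \geq \rho \, (L_K(\Gamma_I) + 1)$ for every field $K$.
\end{theorem}
\begin{proof}
    Take $H$, $H'$, and $n$ from Proposition~\ref{pro:seed}, and choose $\delta > 0$ so small that
    \[
        \theta = (1-\delta)^3 \, \frac{n - 1.9}{n-2} > 1.
    \]
    Suppose $J$ has a potential of value $s > 0$, and $\pdim_K S/J \leq e$ for every field $K$.  Apply Proposition~\ref{pro:amplify} with
    $\mA = U(H)$, and set $J^+ = H \circ (R \circ J)$.  Since $R$ has $m$ variables, Corollary~\ref{cor:substitution} gives
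    \[
        \pdim_K S/J^+ \leq e^+ := (n-2)me
    \]
    for every field $K$.  An ordinary partition is a fractional one, so $\spdim J^+$ is at least $(1-\delta)^2(n-1.9)ms$, which exceeds
    $s^+ := \theta(n-2)ms$.  By Lemma~\ref{lem:potential}, $J^+$ has a potential of value at least $s^+$.  Observe that $s^+/e^+ = \theta s/e$.

    Start from $J = (x)$, where $s/e = 1/2$, and repeat until the ratio is at least $\rho$.  This gives $I$.  To get $I'$, use $H'$ and
    $\mA = 2^{[n]} \setminus U(H')$ in the last step; then $\mA \circ (R \circ J)$ is the complement of $U(I')$ for $I' = H' \circ (R \circ J)$.
    The final claim follows from~\eqref{eq:dual} and $\spdim I \leq \col \Gamma_I$.
\end{proof}

\begin{remark}\label{rem:open}
    Two questions remain open.  First, the exponents in Corollary~\ref{cor:fields} and Remark~\ref{rem:sharp} do not meet, and
    Theorem~\ref{thm:stanley} gives no useful rate.  Second, the projective dimension tends to infinity in all our examples.  We do not know
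    whether the projective dimension over another field, the Stanley projective dimension, or the collapsibility number is bounded by a function
    of $\pdim_K I$ alone.  By Theorem~\ref{thm:upper}, a counterexample with $\pdim_K I$ fixed would need exponentially many generators in
    terms of the larger invariant.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ay} A.~Ayzenberg, \emph{Substitutions of polytopes and of simplicial complexes, and multigraded Betti numbers}, Trans. Moscow Math. Soc. \textbf{74} (2013), 175--202.

\bibitem{BW} E.~Batzies and V.~Welker, \emph{Discrete Morse theory for cellular resolutions}, J. Reine Angew. Math. \textbf{543} (2002), 147--168.

\bibitem{BS} D.~Bayer and B.~Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. \textbf{502} (1998), 123--140.

\bibitem{BP} V.~Buchstaber and T.~Panov, \emph{Toric topology}, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015.

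\bibitem{BdW} H.~Buhrman and R.~de Wolf, \emph{Complexity measures and decision tree complexity: a survey}, Theoret. Comput. Sci. \textbf{288} (2002), 21--43.

\bibitem{Co} D.~Cook II, \emph{The uniform face ideals of a simplicial complex}, arXiv:1308.1299.

\bibitem{DK} K.~Dalili and M.~Kummini, \emph{Dependence of Betti numbers on characteristic}, Comm. Algebra \textbf{42} (2014), 563--570.

\bibitem{DG} J.~Doolittle and B.~Goeckner, \emph{Resolving Stanley's conjecture on $k$-fold acyclic complexes}, Comb. Theory \textbf{1} (2021).

\bibitem{DGKM} A.~Duval, B.~Goeckner, C.~Klivans, and J.~Martin, \emph{A non-partitionable Cohen-Macaulay simplicial complex}, Adv. Math. \textbf{299} (2016), 381--395.

\bibitem{ER} J.~Eagon and V.~Reiner, \emph{Resolutions of Stanley-Reisner rings and Alexander duality}, J. Pure Appl. Algebra \textbf{130} (1998), 265--275.

\bibitem{EH} A.~Ehrenfeucht and D.~Haussler, \emph{Learning decision trees from random examples}, Inform. and Comput. \textbf{82} (1989), 231--246.

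\bibitem{FK} M.~Fredman and L.~Khachiyan, \emph{On the complexity of dualization of monotone disjunctive normal forms}, J. Algorithms \textbf{21} (1996), 618--628.

\bibitem{GJ} M.~G\"o\"os and T.~S.~Jayram, \emph{A composition theorem for conical juntas}, 31st Conference on Computational Complexity, 2016.

\bibitem{HH} J.~Herzog and T.~Hibi, \emph{Monomial ideals}, Grad. Texts in Math. 260, Springer, 2011.

\bibitem{HVZ} J.~Herzog, M.~Vladoiu, and X.~Zheng, \emph{How to compute the Stanley depth of a monomial ideal}, J. Algebra \textbf{322} (2009), 3151--3169.

\bibitem{JK} R.~Jain and H.~Klauck, \emph{The partition bound for classical communication complexity and query complexity}, 25th IEEE Conference on Computational Complexity, 2010.

\bibitem{Ka} L.~Katth\"an, \emph{Betti posets and the Stanley depth}, Arnold Math. J. \textbf{2} (2016), 267--276.

\bibitem{Kz} M.~Katzman, \emph{Characteristic-independence of Betti numbers of graph ideals}, J. Combin. Theory Ser. A \textbf{113} (2006), 435--454.

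\bibitem{Ly} G.~Lyubeznik, \emph{On the local cohomology modules $H^i_{\mathfrak{a}}(R)$ for ideals $\mathfrak{a}$ generated by monomials in an $R$-sequence}, Lecture Notes in Math. 1092, Springer, 1984, 214--220.

\bibitem{MT} J.~Matou\v{s}ek and M.~Tancer, \emph{Dimension gaps between representability and collapsibility}, Discrete Comput. Geom. \textbf{42} (2009), 631--639.

\bibitem{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Grad. Texts in Math. 227, Springer, 2005.

\bibitem{NW} N.~Nisan and A.~Wigderson, \emph{On rank vs.\ communication complexity}, Combinatorica \textbf{15} (1995), 557--565.

\bibitem{Re} G.~Reisner, \emph{Cohen-Macaulay quotients of polynomial rings}, Adv. Math. \textbf{21} (1976), 30--49.

\bibitem{St} R.~Stanley, \emph{Linear Diophantine equations and local cohomology}, Invent. Math. \textbf{68} (1982), 175--193.

\bibitem{Ta} M.~Tancer, \emph{Intersection patterns of convex sets via simplicial complexes: a survey}, Thirty essays on geometric graph theory, Springer, 2013, 521--540.

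\bibitem{We} G.~Wegner, \emph{$d$-collapsing and nerves of families of convex sets}, Arch. Math. (Basel) \textbf{26} (1975), 317--321.

\bibitem{Ya} Z.~Yan, \emph{An \'etale analog of the Goresky-MacPherson formula for subspace arrangements}, J. Pure Appl. Algebra \textbf{146} (2000), 305--318.

\end{thebibliography}

\end{document}
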